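\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\p}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\begin{document}

\title{Looped metric Lie algebras and the Darboux theorem\\
for Poisson brackets in several space variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the dispersive deformations of non-degenerate Poisson brackets of hydrodynamic
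type, for any number of fields and of space variables. Every such deformation is Miura
equivalent to the Lie--Poisson bracket of a centrally extended loop algebra over a Lie algebra
with an invariant form, and this Lie algebra is unique. We deduce a Darboux theorem for generic
leading terms, and explicit lists for one field in any dimension and for two fields in
dimension two. In particular, the deformations of the Lie--Poisson bracket of vector fields on
the $2$-torus depend on exactly two parameters.
\end{abstract}

\section{Introduction and motivations}

In one space variable, the dispersive terms of a Poisson bracket with a non-degenerate
hydrodynamic leading term can always be removed by a change of fields. This Darboux theorem
underlies the classification of integrable hierarchies in dimension $1+1$. It is known to fail
in several space variables, and the question addressed here is what replaces it. We first give
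the definitions needed to state the answer.

\subsection{Brackets of hydrodynamic type and their deformations}

Consider $n$ fields $u=(u^1,\ldots,u^n)$ depending on $d$ space variables. A
\textit{differential polynomial} is a polynomial in the derivatives of $u$ whose coefficients
are holomorphic functions of $u$ in a small ball. The \textit{degree} of an expression is the
total number of derivatives in it. We study Poisson brackets
$$
\{F,G\}=\int\frac{\delta F}{\delta u^i}\,P^{ij}\,\frac{\delta G}{\delta u^j},
\qquad
P=P_1+P_2+P_3+\cdots,
$$
where $P_k$ is a matrix differential operator of degree $k$ and the series is formal. The
leading term
$$
P_1^{ij}=\sum_{\alpha=1}^d\left(g^{ij\alpha}(u)\,\p_\alpha+b^{ij\alpha}_k(u)\,\p_\alpha u^k\right)
$$
is a bracket \textit{of hydrodynamic type}, or Dubrovin--Novikov bracket, and $P$ is a
\textit{dispersive deformation} of it.

We call $P$ \textit{non-degenerate} at $u_0$ if the polynomial
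$$
\Pi(p)=\det\Big(\sum_\alpha p_\alpha\,g^{\alpha}(u_0)\Big)
$$
is not zero. After a linear change, the space variables can then be written
$(x,y)=(x_1,\ldots,x_{d-1},y)$, with the coefficient $g^y$ of $\p_y$ invertible. We fix such
variables once and for all.

A \textit{Miura transformation} is a substitution $u\mapsto F_0(u)+F_1+F_2+\cdots$, where $F_0$
is a local diffeomorphism and $F_k$ is a differential polynomial of degree $k$. It is
\textit{strict} if $F_0(u)=u$. The problem is to classify non-degenerate brackets up to Miura
transformations.

\subsection{The role of loop algebras}

Ovsienko and Roger \cite{OR} construct a Poisson bracket in two space variables in the
following way. They replace $\Vect(S^1)$, which has no invariant form, by its cotangent
algebra, which has one. They then take loops in a new variable $y$, so that $\p_y$ becomes a
cocycle of Kac--Moody type. We need this construction in a general form.

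Let $V=\bbC^n$ carry a non-degenerate symmetric form $\eta$. For $V$-valued functions of $x$,
put $\langle a,b\rangle=\int\eta(a,b)\,dx$. By an \textit{operator} we mean a formal series
$B(\p_x)$ with constant coefficients in $\mathrm{End}\,V$. Its symbol is $B(\xi)$, and its
adjoint $B^*$ has the symbol $B(-\xi)^t$. It is \textit{skew} if $B^*=-B$ and \textit{unitary}
if $B^*B=1$.

\begin{defi}
A \textit{metric algebra} is a Lie bracket on $V$-valued functions of $x$, of the form
$$
[v\,e^{\xi\cdot x},w\,e^{\zeta\cdot x}]=C(\xi,\zeta)(v,w)\,e^{(\xi+\zeta)\cdot x},
\qquad v,w\in V,
$$
where $C$ is a formal power series without constant term, such that the trilinear form
$T(a,b,c)=\langle[a,b],c\rangle$ is totally skew-symmetric.
\end{defi}

All identities are understood degree by degree. The symbol of $T$ is a series in
$\xi_1,\xi_2,\xi_3$ subject to $\xi_1+\xi_2+\xi_3=0$, and $T_r$ denotes its part of degree $r$.
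Given a metric algebra and a skew operator $K$ which is a derivation and satisfies $K(0)=0$,
the \textit{looped bracket} is
\begin{equation}
\label{Loop}
P=\p_y+K(\p_x)+\ad_u .
\end{equation}
Here indices are raised and lowered by $\eta$. This is the Lie--Poisson bracket of the algebra
of loops in $y$, centrally extended by the cocycle $\int\langle a,(\p_y+K)b\rangle\,dy$.

\begin{exe}
Let $d=n=2$, and let $e,f$ be an isotropic basis of $V$ with $\eta(e,f)=1$. Define $N$ by
$Ne=f$, $Nf=0$, and write a prime for $\p_x$. The \textit{twisted cotangent algebras} are
\begin{equation}
\label{Cot}
\begin{split}
[ae+\alpha f,\,be+\beta f]={}&\varepsilon\,(ab'-a'b)\,e\\
&+\big(\varepsilon\,(a\beta'+2a'\beta-b\alpha'-2b'\alpha)+\rho(a,b)\big)f,
\end{split}
\end{equation}
where $\varepsilon\in\{0,1\}$ and $\int\rho(a,b)\,c\,dx$ is a $3$-cocycle of the bracket
$\varepsilon(ab'-a'b)$. Let $\tau$ be the symbol of this cocycle. If $\varepsilon=0$, then
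$\tau$ is any skew-symmetric series. If $\varepsilon=1$, one can take any multiple of
$$
\Delta=(\xi_1-\xi_2)(\xi_2-\xi_3)(\xi_3-\xi_1).
$$
Indeed, $\Delta$ is the symbol of the integral of the Wronskian of $a,b,c$, and the value of
the Wronskian at a point is the Godbillon--Vey cocycle \cite{Fuk}. It corresponds to
$\rho=2(ab'''-a'''b)+3(a'b''-a''b')$.
\end{exe}

\subsection{The main results}

Our principal result is that the loop construction gives all non-degenerate brackets.

\begin{thm}
\label{Main}
(i) Every non-degenerate Poisson bracket is Miura equivalent to a looped bracket (\ref{Loop}).
In flat coordinates of $g^y$ the transformation can be chosen strict.

(ii) Two looped brackets are Miura equivalent if and only if they are related by a map
$u\mapsto O(\p_x)u+c$ with $O$ unitary and $c\in V$. They are strictly equivalent if and only if
one can take $O(0)=1$ and $c=0$.
\end{thm}

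Thus Miura classes are in bijection with isomorphism classes of metric algebras equipped with
a derivation $K$ as above, taken modulo the derivations $\ad_c$, $c\in V$. For a generic leading
term the algebra is abelian.

\begin{thm}
\label{Darboux}
If $\Pi$ has no linear factor, then $P$ is Miura equivalent to a bracket with constant
coefficients. If $d=2$ and $\Pi$ has no multiple factor, then $P$ is Miura equivalent to
$\bigoplus_{i=1}^n(\p_y+k_i(\p_x))$, where the odd series $k_i$ are unique up to order.
\end{thm}

The next two theorems give complete lists.

\begin{thm}
\label{Scalar}
Let $n=1$ and let $d$ be arbitrary. Every non-degenerate bracket is Miura equivalent to one of
the following:
\begin{itemize}
\item[(a)] $\p_y+k(\p_x)$, where $k$ is an odd series;
\item[(b)] $\p_y+k(\p_x)+\ad_u$, where $k$ is linear and the Lie bracket is the Moyal bracket
$$
C(\xi,\zeta)=S_h(\omega(\xi,\zeta)),
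\qquad
S_h(t)=\sum_{j\geq0}\frac{h^j\,t^{2j+1}}{(2j+1)!},
$$
with $h\in\bbC$ and $\omega$ a non-zero skew-symmetric form on $\bbC^{d-1}$.
\end{itemize}
The only equivalence between these brackets is $\omega\mapsto-\omega$.
\end{thm}

\begin{thm}
\label{Two}
Let $n=d=2$. Every non-degenerate bracket is Miura equivalent to a looped bracket of exactly
one of the following types:
\begin{itemize}
\item[(a)] the algebra is abelian, so that $P$ has constant coefficients;
\item[(b)] the algebra is (\ref{Cot}) with $\varepsilon=0$, $\tau\neq0$, and
$K=\lambda\,\p_x+l(\p_x)N$, where $\lambda\in\bbC$ and $l$ is an odd series;
\item[(c)] the algebra is (\ref{Cot}) with $\varepsilon=1$, $\tau=\kappa\Delta$, and
$K=\gamma\,\p_x^3N$, where $\kappa,\gamma\in\bbC$.
\end{itemize}
In case (c) the pair $(\kappa,\gamma)$ is a complete invariant. In case (b) the invariants are
$\lambda$ and the pair $(\tau,l)$ up to
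\begin{equation}
\label{Resid}
\tau\mapsto a(\xi_1)a(\xi_2)a(\xi_3)\,\tau,
\qquad
l(\xi)\mapsto a(\xi)a(-\xi)\big(l(\xi)+t\,\tau(0,\xi,-\xi)\big),
\end{equation}
where $a$ is an invertible series and $t\in\bbC$.
\end{thm}

For general $n$ we do not list the metric algebras. The Appendix shows that such a list would
contain the classification of cubic forms.

\subsection{Historical overview}

Brackets of hydrodynamic type were introduced by Dubrovin and Novikov, in \cite{DN1} for $d=1$
and in \cite{DN2} for all $d$. Without dispersive terms, the non-degenerate ones are linear in
suitable coordinates \cite{DN2,Mok1}. Their classification for small $n$ is due to Mokhov
\cite{Mok2} and to Ferapontov, Lorenzoni and Savoldi \cite{FLS}.

For $d=1$ the triviality of dispersive deformations was proved by Getzler \cite{Get},
Degiovanni, Magri and Sciacca \cite{DMS}, and Dubrovin and Zhang \cite{DZ}. Theorem \ref{Main}
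contains both this result and the linearity theorem just quoted.

For $d>1$ the deformation problem was taken up by Casati. For the three standard brackets with
$n=d=2$ he showed that infinitesimal deformations of degree $2$ are trivial \cite{Cas1}, and he
found non-trivial ones in degree $3$ \cite{Cas2}. Carlet, Casati and Shadrin described the
Poisson cohomology for $n=1$ \cite{CCS1}, and a closed formula for its dimensions was recently
given in \cite{Cas3}. As far as we know, the only classification to all orders is that of
\cite{CCS2}, for $n=1$ and $d=2$. In that dimension case (b) of Theorem \ref{Scalar} is absent.

The use of loops and of a Kac--Moody cocycle to add a space variable goes back to Reyman and
Semenov-Tian-Shansky \cite{RS}. Case (c) of Theorem \ref{Two} with $\kappa=0$ is, up to signs,
the bracket of \cite{OR}. The $\kappa$-term is cohomologous to a multiple of the cocycle
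$\rho_1$ in the Appendix of that paper. Twisted cotangent algebras are the $T^*$-extensions of
Bordemann \cite{Bor}.

The cohomological method of Sections \ref{CohSec} and \ref{NFSec} is that of Getzler
\cite{Get}; see also \cite{DSK,CCS1}. We apply it from the viewpoint of \cite{OR}, regarding a
field as a loop in the space of functions of $x$. Accordingly we do not perturb $P_1$, whose
cohomology is hard to compute. We perturb $\p_y$ alone, and treat the rest of $P_1$ as a part of
the perturbation.

\section{The Poisson cohomology of the operator $\p_y$}
\label{CohSec}

The aim of this section is to show that the cohomology of the constant bracket $\p_y$ is
represented by expressions without $y$-derivatives, and to list them.

\subsection{Reminder: local multivectors}

Let $\cA$ be the algebra of differential polynomials in $u$ and in odd fields
$\theta_1,\ldots,\theta_n$, with coefficients defined in a ball centered at $u=0$. Put
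$$
\cB=\cA\Big/\sum_\alpha\p_{x_\alpha}\cA,
\qquad
\cF=\cB/\p_y\cB .
$$
The elements of $\cF$ of degree $p$ in $\theta$ are the local $p$-vectors, and $\cF$ carries
the Schouten bracket (see, e.g., \cite{CCS1}). We identify $P$ with the bivector
$\frac12\int\theta_iP^{ij}\theta_j$. It is Poisson if and only if $[P,P]=0$. Strict Miura
transformations act by the operators $\exp(\ad X)$, where $X$ is a series of vector fields of
positive degrees.

The number of $y$-derivatives and the number of $x$-derivatives define two gradings, the
\textit{$y$-degree} and the \textit{$x$-degree}. Both are additive under the Schouten bracket.

From now on we suppress vector indices and write $u_j=\p_y^ju$, $\theta_j=\p_y^j\theta$. We view
$\cB$ as the space of local functionals in $x$ of the independent fields $u_j,\theta_j$. The
bracket with $P^0=\frac12\int\eta(\theta,\p_y\theta)$ is induced, up to sign, by the odd
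derivation $D$ of $\cA$ which commutes with all total derivatives and satisfies
$$
Du_j=\theta_{j+1},\qquad D\theta_j=0.
$$
It raises the $y$-degree by one.

\subsection{Two lemmas}

Let $\Theta\subset\cA$ be the subalgebra generated by $\theta_0$ and its $x$-derivatives.

\begin{lem}
\label{Acyc}
A $D$-closed element of $\cB$ is $D$-exact if its $y$-degree is positive. It is represented by
an element of $\Theta$ if its $y$-degree is zero.
\end{lem}

\begin{proof}
Write $\cA=\Theta\oplus\cA_+$, where $\cA_+$ consists of the elements which vanish when all the
fields $u_j,\theta_{j+1}$, $j\geq0$, are set to zero. Let $J$ be the odd derivation commuting with
$\p_x$ such that $J\theta_{j+1}=u_j$ and $J\theta_0=Ju_j=0$. Then $E=DJ+JD$ is the Euler
derivation in the fields $u_j,\theta_{j+1}$. It is invertible on $\cA_+$: its inverse multiplies
these fields by $t$ and applies $\int_0^1dt/t$. The operators $D$, $J$, $E^{-1}$ commute with
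$\p_x$, so that the image of $\cA_+$ in $\cB$ is an acyclic direct summand. Finally, $\Theta$ has
$y$-degree zero, and there are no non-zero exact elements of $y$-degree zero.
\end{proof}

\begin{lem}
\label{Inj}
The map $\p_y:\cB\to\cB$ is injective in positive $y$-degrees.
\end{lem}

\begin{proof}
Let $w$ be a component of $u$ or of $\theta$. The variational derivatives in $x$ satisfy
$$
\frac{\delta(\p_yb)}{\delta w_{j+1}}=\frac{\delta b}{\delta w_j}
+\p_y\frac{\delta b}{\delta w_{j+1}}.
$$
If $\p_yb=0$, descending induction on $j$ gives $\delta b/\delta w_j=0$ for all $w$ and $j$.
Hence $b$ is killed in $\cB$ by the Euler derivation in all the fields. As in the previous proof,
this derivation is invertible in positive $y$-degrees.
\end{proof}

\subsection{Computing the cohomology}

Let $\iota$ be the odd derivation from $\Theta$ to $\cA$ which commutes with $\p_x$ and sends
$\theta_0$ to $u_0$.

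\begin{prop}
\label{Coh}
A cocycle of $[P^0,\cdot\,]$ of positive $y$-degree is a coboundary. The cocycles of $y$-degree
zero are the multivectors $\int(\alpha+\iota\beta)$ with $\alpha,\beta\in\Theta$.
\end{prop}

\begin{proof}
Let $a\in\cB$ have $y$-degree $s$ and represent a cocycle. Then $Da=\p_yb$ for some $b\in\cB$ of
$y$-degree $s$. Since $\p_yDb=0$, Lemma \ref{Inj} gives $Db=0$.

If $s>0$, then $b=Dc$ by Lemma \ref{Acyc}. Thus $a-\p_yc$ is closed, hence exact, and it has the
same image in $\cF$ as $a$.

If $s=0$, then $b$ is represented by some $\beta\in\Theta$. One has $\p_y\beta=D\iota\beta$, so
that $a-\iota\beta$ is closed and is represented by some $\alpha\in\Theta$. The same identity
shows that every $\int(\alpha+\iota\beta)$ is a cocycle.
\end{proof}

Modulo $x$-derivatives, an element of $\Theta$ is a skew-symmetric multilinear functional with
constant coefficients. The cocycles of $y$-degree zero therefore have the following form in the
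two cases that we need.
\begin{itemize}
\item The vector fields are $u\mapsto c+B(\p_x)u$, with $c\in V$ and $B$ skew.
\item The bivectors are $K(\p_x)+\ad_u$, with $K$ skew and $\langle[a,b],c\rangle$ a totally
skew-symmetric functional with constant coefficients. The Jacobi identity is not yet imposed.
\end{itemize}

\section{The normal form}
\label{NFSec}

We now prove Theorems \ref{Main} and \ref{Darboux}. Define the \textit{weight} as the $y$-degree
plus twice the $x$-degree. The weight and the degree define the same formal topology.

\subsection{Existence}

The part of $P_1$ of $y$-degree $1$ is itself Poisson, as one sees from the part of
$[P_1,P_1]=0$ of $y$-degree $2$. By the theorem of Dubrovin and Novikov \cite{DN1}, the metric
$g^y$ is flat, and this part equals $P^0$ in flat coordinates. We center these coordinates at
$u_0$. Then
$$
P=P^0+Q_2+Q_3+\cdots,
$$
where $P^0$ has weight $1$ and $Q_w$ has weight $w$.

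Suppose that $Q_2,\ldots,Q_{w-1}$ have $y$-degree zero. The part of $[P,P]=0$ of weight $w+1$
reads
$$
2\,[P^0,Q_w]+\sum_{i=2}^{w-1}[Q_i,Q_{w+1-i}]=0.
$$
The first term has only components of positive $y$-degree, while the sum has $y$-degree zero.
Hence $Q_w$ is a cocycle. By Proposition \ref{Coh}, its part of positive $y$-degree equals
$[P^0,X]$ for a vector field $X$ of weight $w-1\geq1$. The strict transformation $\exp(\ad X)$
removes this part and does not change the terms of lower weight.

The composition of these transformations converges and gives $P=P^0+Q$ with $Q$ of $y$-degree
zero. The equation $[P,P]=0$ now splits into $[P^0,Q]=0$ and $[Q,Q]=0$. The first equation gives
$Q=K+\ad_u$ as above, and $K(0)=0$, $C(0,0)=0$ because $P$ has no term of degree zero. The part
of the second equation linear in $u$ is the Jacobi identity. Its constant part says that
$\langle Ka,b\rangle$ is a $2$-cocycle, that is, $K$ is a derivation. This proves Theorem
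\ref{Main}(i).

\subsection{Uniqueness}

Let a Miura transformation take a looped bracket $P=P^0+Q$ to a looped bracket $P'=P^0+Q'$. Its
term $F_0$ preserves the constant metric $g^y$, so that it is an affine isometry. Affine
isometries preserve the class of looped brackets. We may therefore assume that the
transformation is strict and is defined in a ball centered at $0$. Write it as
$\phi=\exp(\ad X)$, and let $X_w$ be the term of $X$ of lowest weight, $w\geq1$.

The part of $Q'-Q$ of weight $w+1$ equals $[X_w,P^0]$. The former has $y$-degree zero and the
latter has only components of positive $y$-degree, so that both vanish. By Proposition
\ref{Coh},
$$
X_w=Y+[P^0,H],
$$
where $H$ is a local functional of weight $w-1$ and $Y$ is a vector field $B(\p_x)u$ with $B$
skew and $B(0)=0$. The Hamiltonian vector field $[P,H]$ preserves $P$. Therefore
$$
\exp(-\ad Y)\circ\phi\circ\exp(-\ad[P,H])
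$$
takes $P$ to the looped bracket $\exp(-\ad Y)P'$, and its generator starts in weight greater
than $w$.

Repeating this step, we obtain a convergent product of unitary operators which takes $P'$ to
$P$. Theorem \ref{Main} is proved.

\begin{rmk}
If $P$ has constant coefficients, the vector fields $X$ in the proof of existence can be taken
linear, because $D$ preserves the total degree in $(u,\theta)$. Hence a looped bracket is Miura
equivalent to a constant one if and only if $T=0$.
\end{rmk}

\subsection{Generic leading terms}

We prove Theorem \ref{Darboux}. Take $P$ in the form (\ref{Loop}) with $u_0=0$, and let $K_1$ be
the linear part of $K$. Up to a constant factor, $\Pi=\det(p_y+K_1(p_x))$. Suppose that
$T\neq0$. Its lowest term $T_r$ defines a metric algebra of which $K_1$ is a derivation. This
means that $T_r$ is killed by the sum of the operators $K_1(\xi_i)$, acting in the three
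arguments.

Near a generic point the eigenvalues of $K_1$ are holomorphic, so that three of them satisfy
$$
\lambda_1(\xi)+\lambda_2(\zeta)+\lambda_3(-\xi-\zeta)=0
$$
on an open set. Differentiating in $\xi$ and in $\zeta$, we obtain
$d\lambda_1(\xi)=d\lambda_2(\zeta)$. Thus $d\lambda_1$ is constant, and $\lambda_1$ is linear by
homogeneity. Then $p_y+\lambda_1(p_x)$ divides $\Pi$. This proves the first assertion.

Let $d=2$ and let $\Pi$ have no multiple factor. In an orthonormal basis,
$K_1=\xi\,\mathrm{diag}(\lambda_1,\ldots,\lambda_n)$ with distinct $\lambda_i$. The component
$(i,j,k)$ of $T_r$ is killed by $\lambda_i\xi_1+\lambda_j\xi_2+\lambda_k\xi_3$, so that it vanishes
unless $i=j=k$. Hence $T_r$ is a direct sum of metric algebras with one field and one variable.
These are abelian by Corollary \ref{OneCor} below, and therefore $T=0$.

An off-diagonal term $M_{ij}\xi^s$ of $K$, $s\geq2$, is removed by conjugation with $\exp B$,
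where $B_{ij}=M_{ij}\xi^{s-1}/(\lambda_i-\lambda_j)$ is skew. By induction $K$ becomes diagonal.
Its entries $k_i$ are the eigenvalues of $K(\xi)$, which are invariants by Theorem
\ref{Main}(ii).

\section{One field and the Moyal bracket}

This section contains the proof of Theorem \ref{Scalar}. The cocycle $\omega^3$ which appears
below is that of Vey \cite{Vey}. For related uniqueness results see \cite{Fle} and, for
polynomial symbols, \cite{BDK}. We give a direct proof, valid for formal series and for
degenerate $\omega$.

\subsection{The leading term}

For one field the symbol of a Lie bracket is a skew-symmetric series $\varphi(\xi,\zeta)$ such
that
\begin{equation}
\label{Jac}
\varphi(\xi,\zeta+\chi)\,\varphi(\zeta,\chi)=
\varphi(\xi,\zeta)\,\varphi(\xi+\zeta,\chi)+\varphi(\xi,\chi)\,\varphi(\zeta,\xi+\chi).
\end{equation}
The next lemma does not assume an invariant form.

\begin{lem}
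\label{One}
Let $\varphi\neq0$ have no terms of degree $\leq1$. Then $\varphi$ is the sum of a non-zero
skew-symmetric bilinear form $\omega$ and of terms of degree at least $2$ in each argument. In
particular, there is no such $\varphi$ in one variable $x$.
\end{lem}

\begin{proof}
Let $\varphi_j$ be the part of $\varphi$ of lowest degree $j$ in the first argument. The part of
(\ref{Jac}) of degree $j$ in $\xi$, divided by $\varphi(\zeta,\chi)$, says that $\varphi_j$ is
additive, hence linear, in the second argument. The hypothesis excludes $j=0$. By
skew-symmetry $\varphi$ has a non-zero term linear in the first argument, so that $j=1$. The
statement follows, again by skew-symmetry.
\end{proof}

\begin{cor}
\label{OneCor}
Lemma \ref{One} applies to every non-abelian metric algebra with one field. Hence a metric
algebra with one field and one variable is abelian.
\end{cor}

\begin{proof}
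A linear term of $T$ has the form $\ell(\xi_1-\xi_2)$. It is invariant under cyclic permutations
only if $\ell=0$.
\end{proof}

\subsection{Infinitesimal deformations}

Fix $\omega\neq0$, and put $s=\omega(\xi,\zeta)$, $t=\omega(\xi,\chi)$, $w=\omega(\zeta,\chi)$.
The linearization of (\ref{Jac}) at $\omega$ is
\begin{equation}
\label{Lin}
\begin{split}
(s+t)\,\psi(\zeta,\chi)+w\,\psi(\xi,\zeta+\chi)={}&s\,\psi(\xi+\zeta,\chi)+t\,\psi(\zeta,\xi+\chi)\\
&+(w+t)\,\psi(\xi,\zeta)+(w-s)\,\psi(\xi,\chi).
\end{split}
\end{equation}
For a polynomial $b$ write $\delta b(\zeta,\chi)=b(\zeta+\chi)-b(\zeta)-b(\chi)$.

\begin{prop}
\label{VeyProp}
Let $\psi$ be a skew-symmetric solution of (\ref{Lin}), homogeneous of degree $r$, whose terms
have degree at least $2$ in each argument. Then $\psi=\omega\,\delta b+c\,\omega^3$, where $b$ is
homogeneous of degree $r-2$ and $c\in\bbC$.
\end{prop}

\begin{proof}
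The polynomials $\omega\,\delta b$ form a space $Z$ of solutions with the same properties. Let
$\psi_2$ be the part of $\psi$ of degree $2$ in the first argument. Let $X_\xi$ be the linear
vector field $\zeta\mapsto\omega(\xi,\zeta)\,\xi$, acting on both arguments. It preserves $\omega$
and $Z$. The part of (\ref{Lin}) of degree $2$ in $\xi$ is
\begin{equation}
\label{Trans}
(X_\xi\psi)(\zeta,\chi)=w\,\big(\psi_2(\xi,\zeta+\chi)-\psi_2(\xi,\zeta)-\psi_2(\xi,\chi)\big),
\end{equation}
so that $X_\xi\psi\in Z$.

Write $\bbC^{d-1}=E_0\oplus E_1$ with $E_0=\ker\omega$, and let $\zeta_0$ be the component of
$\zeta$ in $E_0$. The fields $X_\xi$ with $\xi\in E_1$ span the semisimple Lie algebra
$\mathfrak{sp}(E_1)$. By complete reducibility, after subtracting an element of $Z$ we may assume
that $\psi$ is invariant under it. Then $\psi(\zeta,\chi)$ is a polynomial in
$w,\zeta_0,\chi_0$, say $\psi=\sum_jw^j\,\Gamma_j(\zeta_0,\chi_0)$.

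The quantities $s,t,w$ and the coordinates of $\xi_0,\zeta_0,\chi_0$ are algebraically
independent. The left-hand side of (\ref{Trans}) is
$$
\sum_jw^j\,\big(s\,\xi_0\cdot\p_{\zeta_0}\Gamma_j+t\,\xi_0\cdot\p_{\chi_0}\Gamma_j\big),
$$
and the right-hand side is $w$ times a polynomial independent of $w$. Hence $\Gamma_j$ is
constant for $j\neq1$, and $\psi=w\,\Gamma_1+c\,w^j$ with $2j=r\geq4$ if $c\neq0$. The two summands
have different degrees in $E_1$, so that each is skew-symmetric and solves (\ref{Lin}).

For $w\,\Gamma_1$, the coefficient of $sw$ in (\ref{Lin}) says that the symmetric polynomial
$\Gamma_1$ is a $2$-cocycle of the additive group $E_0$. A commutative unipotent group over
$\bbC$ is a vector group, and therefore $\Gamma_1=\delta b$.

For $w^j$, skew-symmetry makes $j$ odd. The coefficient of $w^2$ in (\ref{Lin}) then gives
$st^{j-2}=ts^{j-2}$, that is, $j=3$.
\end{proof}

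\subsection{Proof of Theorem \ref{Scalar}}

If the metric algebra is abelian we are in case (a). Otherwise its symbol is
$\varphi=\omega+\cdots$. The derivation $K=k(\p_x)$ satisfies $\varphi\cdot\delta k=0$, so that
$k$ is linear.

The Moyal symbol $S_h(\omega)$ satisfies (\ref{Jac}) and is totally skew-symmetric. Starting with
$h=0$, let $\psi$ be the lowest term of $\varphi-S_h(\omega)$. By Lemma \ref{One} and Proposition
\ref{VeyProp}, $\psi=\omega\,\delta b+c\,\omega^3$. The second summand occurs only in degree $6$
and is absorbed by a change of $h$. Since $\psi$ is totally skew-symmetric,
$b(-\xi_3)-b(\xi_1)-b(\xi_2)$ is symmetric in $\xi_1,\xi_2,\xi_3$. For even $b$ this forces
$b=0$. Thus $b$ is odd and the operator $\exp(-b)$ is unitary. It multiplies $\varphi$ by
$\exp(-\delta b)$ and removes $\omega\,\delta b$. By induction we reach case (b).

For uniqueness we use Theorem \ref{Main}(ii). Translations act trivially because
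$\varphi(0,\zeta)=0$. A unitary operator $a$ does not change $k$, and it multiplies $\varphi$ by
$a(\xi+\zeta)/a(\xi)a(\zeta)$. The operator $-1$ changes the sign of $\omega$. Suppose that
$a(0)=1$ and that this factor equals $S_{h'}(\omega)/S_h(\omega)$. Setting $\zeta=\xi$ gives
$a(2\xi)=a(\xi)^2$. Hence $\log a$ is linear, the factor is $1$, and $h'=h$.

\section{Two fields and the cotangent algebras}

Here $n=d=2$, and we prove Theorem \ref{Two}. We write $T_{eef}$ for the symbol of $T$ evaluated
on $e,e,f$, and similarly for the other components. The three types in the theorem correspond
to the cases $T=0$; $T\neq0$ and $T_1=0$; and $T_1\neq0$. They are distinct by Theorem
\ref{Main}(ii).

\subsection{Nilpotent derivations}

\begin{lem}
\label{Nil}
If $l(\p_x)N$ is a skew derivation and $l\neq0$, then $T(f,f,\cdot\,)=0$. Thus the multiples of
$f$ form an abelian ideal.
\end{lem}

\begin{proof}
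Put $l_i=l(\xi_i)$. The invariance of $T$ gives $l_1T_{fff}=0$ and
$$
l_1T_{fef}+l_2T_{eff}=l_1T_{ffe}+l_3T_{eff}=l_2T_{ffe}+l_3T_{fef}=0.
$$
The determinant of this system is $\pm2\,l_1l_2l_3\neq0$.
\end{proof}

\begin{lem}
\label{Der}
Let $T\neq0$ and $T_1=0$. Every skew derivation $B$ with $B(0)=0$ is the sum of a multiple of
$\p_x$ and of a nilpotent operator.
\end{lem}

\begin{proof}
Since $B$ is skew, the discriminant of $B(\xi)$ is an even series. It therefore has a square
root in $\bbC[[\xi]]$, and the eigenvalues $\beta_1,\beta_2$ of $B$ belong to $\xi\,\bbC[[\xi]]$.
Differentiation shows that a relation
\begin{equation}
\label{Pex}
\beta_i(\xi_1)+\beta_j(\xi_2)+\beta_k(\xi_3)=0
\end{equation}
holds only if $\beta_i=\beta_j=\beta_k$ is linear.

Suppose that $\beta_1\neq\beta_2$. Choose eigenvectors $v_1,v_2\in V[[\xi]]$ with $v_i(0)\neq0$.
Then $T(v_i,v_j,v_k)=0$ unless $i=j=k$ and $\beta_i$ is linear. In that case $v_i$ spans the
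kernel of the derivation $B-\beta_i(\p_x)$, which is a subalgebra:
$$
C(\xi,\zeta)\big(v_i(\xi),v_i(\zeta)\big)=\varphi(\xi,\zeta)\,v_i(\xi+\zeta).
$$
Here $\varphi$ has no terms of degree $\leq1$, so that $\varphi=0$ by Lemma \ref{One}. Hence
$T=0$, a contradiction.

Therefore $\beta_1=\beta_2$. The left-hand side of (\ref{Pex}) is then the only eigenvalue of $B$
on trilinear forms. It must vanish, so that $\beta_1$ is linear.
\end{proof}

\subsection{The cotangent algebra of an abelian algebra}

Assume that $T\neq0$ and $T_1=0$. Let $j$ be the lowest power of $\xi$ occurring in $C$, and
write
$$
C(\xi,\zeta)(v,\cdot\,)=\xi^jB_v(\zeta)+O(\xi^{j+1}),\qquad v\in V.
$$
The coefficients of $\xi^j$ in the Jacobi identity and in the invariance of the form show that
$B_v$ is a skew derivation. Moreover $B_v(0)=0$. For $j=0$ this holds because $C$ has no constant
term. For $j>0$ a term $\xi^j\zeta^0$ would give, by skew-symmetry, a term $\xi^0\zeta^j$.

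We claim that some $B_v$ is not a multiple of $\p_x$. Otherwise $B_v=\ell(v)\,\p_x$ with
$\ell\neq0$, and skew-symmetry gives $j\leq1$. The case $j=0$ contradicts $T_1=0$. If $j=1$,
skew-symmetry gives $\ell(v)w=-\ell(w)v$, so that $\ell=0$.

By Lemma \ref{Der} there is thus a non-zero nilpotent skew derivation $B$. Let
$\tilde f\in V[[\xi]]$, with $\tilde f(0)\neq0$, span its kernel, which contains its image. Since
$B$ is skew, $\eta(\tilde f(\xi),\tilde f(-\xi))=0$. Choose $\tilde e$ with
$\eta(\tilde e(\xi),\tilde f(-\xi))=1$, and subtract from it
$\frac12\,\eta(\tilde e(\xi),\tilde e(-\xi))\,\tilde f$. The operator taking $e,f$ to
$\tilde e,\tilde f$ is then unitary. We may therefore assume that $B$ is a multiple of $N$.

By Lemma \ref{Nil}, the multiples of $f$ form an abelian ideal. The quotient is a Lie algebra
with one field and with the symbol $T_{eef}$, which vanishes by Lemma \ref{One}. Only
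$\tau=T_{eee}$ remains, and we have (\ref{Cot}) with $\varepsilon=0$.

The derivation $K$ preserves the line of $f$, which is spanned by the commutators. Lemma
\ref{Der} now gives $K=\lambda\,\p_x+l(\p_x)N$, and $l$ is odd because $K$ is skew. Conversely,
every such $K$ is a derivation.

A unitary isomorphism between two of these algebras also preserves the line of $f$. It sends
$e$ to $a(\xi)e$ modulo $f$, and $f$ to $a(-\xi)^{-1}f$, and every invertible $a$ occurs. Finally
$\ad_e=\tau(0,\xi,-\xi)N$ and $\ad_f=0$. Theorem \ref{Main}(ii) therefore gives exactly the
equivalences (\ref{Resid}).

\subsection{The cotangent algebra of vector fields}

Assume now that $T_1\neq0$. By skew-symmetry, $T_1$ is determined by two components,
$$
(T_1)_{eef}=\mu\,(\xi_2-\xi_1),\qquad(T_1)_{ffe}=\nu\,(\xi_2-\xi_1).
$$
Define $N'$ by $N'f=e$, $N'e=0$. In the Lie algebra defined by $T_1$ one has
$\ad_e=\mu\,\p_x-2\nu\,\p_xN'$. If $\nu\neq0$, then $\p_xN'$ is a derivation, and Lemma \ref{Nil}
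with $e$ and $f$ exchanged gives $\mu=0$. After an isometry of $V$ we may thus assume $\mu=1$ and
$\nu=0$. So $T_1$ defines the algebra (\ref{Cot}) with $\varepsilon=1$ and $\rho=0$, which we denote
by $\fg$.

The linear part $K_1$ is a combination of $\p_x$, $\p_xN$ and $\p_xN'$. In $\fg$ the first two are
$\ad_e$ and $-\frac12\ad_f$, while the third is not a derivation, by Lemma \ref{Nil}. After a
translation of $u$ we therefore have $K_1=0$.

We need the cohomology of $\fg$ with trivial coefficients, computed with local cochains having
constant coefficients.

\begin{prop}
\label{GF}
In degrees $r\geq2$, the $2$-cocycles of $\fg$ are the multiples of the Gelfand--Fuchs cocycle
$\langle\p_x^3N\,\cdot\,,\cdot\,\rangle$. Every $3$-cocycle is the sum of a coboundary and of a
multiple of the cocycle $\Delta$ in the components along $e$.
\end{prop}

\begin{proof}
A cochain has type $(p,q)$ if it has $p$ arguments along $e$ and $q$ arguments along $f$. The
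differential raises $p$ and the degree by one, and it preserves $q$. It suffices to consider a
cocycle $\psi$ of type $(p,q)$ and degree $r\geq2$.

The element $xe$ acts on $ae$ by $a\mapsto xa'-a$ and on $\alpha f$ by
$\alpha\mapsto x\alpha'+2\alpha$. Integration by parts and Cartan's formula give
\begin{equation}
\label{Cartan}
(r-p+2q-1)\,\psi=\pm\,d\,(i_{xe}\psi).
\end{equation}
A translation in $x$ changes $i_{xe}\psi$ by a multiple of $i_e\psi$. Hence, if $i_e\psi=0$, the
cochain $i_{xe}\psi$ has constant coefficients, and its degree is $r-1$.

Let $p+q=2$. A $1$-cochain of positive degree with constant coefficients is the integral of a
derivative, so that it is zero. Thus $i_e\psi=i_{xe}\psi=0$, and (\ref{Cartan}) gives $\psi=0$
unless $(p,q,r)=(2,0,3)$. The cochains of this kind are the multiples of the Gelfand--Fuchs
cocycle.

Let $p+q=3$. The element $e$ acts by translations, which preserve $\psi$, so that $i_e\psi$ is a
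$2$-cocycle of degree $r$. It vanishes unless $(p,q,r)=(3,0,3)$. In all other cases
(\ref{Cartan}) shows that $\psi$ is a coboundary, unless $(p,q,r)=(3,0,4)$. A cochain of type
$(3,0)$ is the product of $\Delta$ and of a symmetric polynomial. As $\xi_1+\xi_2+\xi_3=0$, it is a
multiple of $\Delta$ if $r=3$ and it is zero if $r=4$.
\end{proof}

Let $T^\kappa$ be the trilinear form of the algebra in case (c). Starting with $\kappa=0$,
consider the lowest term $\psi$ of $T-T^\kappa$. The Jacobi identity says that $\psi$ is a
$3$-cocycle of $\fg$. Its multiple of $\Delta$ is absorbed by a change of $\kappa$. The coboundary
of a $2$-cochain $\langle B\,\cdot\,,\cdot\,\rangle$ is removed by the unitary operator
$\exp(\pm B)$. By induction we obtain $T=T^\kappa$.

The operator $\p_x^3N$ is a derivation of $T^\kappa$. The lowest term of any skew derivation of
$T^\kappa$ is a $2$-cocycle of $\fg$. Since $K_1=0$, Proposition \ref{GF}, applied to $K$ and then
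to $K-\gamma\,\p_x^3N$, gives $K=\gamma\,\p_x^3N$.

It remains to see that $\kappa$ and $\gamma$ are invariants. An equivalence $u\mapsto Ou+c$
between two brackets of type (c) preserves $T_1$ and the condition $K_1=0$, so that $O(0)=1$ and
$c=0$. It therefore preserves the lowest term of $K$, and with it $\gamma$. Write
$O=\exp(B_1+B_2+\cdots)$. The terms of degree $2$ show that $B_1$ kills $T_1$. The terms of degree
$3$ then show that $(\kappa'-\kappa)\Delta$ is, up to sign, the coboundary of the part of $B_2$ of
type $(2,0)$. This part is zero, because a skew scalar operator is odd. Theorem \ref{Two} is
proved.

\subsection{Vector fields on the torus}

The Lie--Poisson bracket of $\Vect(\bbT^2)$ is defined on pairs $m=(m_1,m_2)$ by
$$
\Big\{\int m\cdot X,\int m\cdot Y\Big\}=\int m\cdot[X,Y].
$$
It is non-degenerate where $m\neq0$. It is the non-constant bracket of Mokhov's classification
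\cite{Mok2}, and its deformations of low degree were studied in \cite{Cas1,Cas2}.

\begin{cor}
Near a point $m\neq0$, the dispersive deformations of the Lie--Poisson bracket of
$\Vect(\bbT^2)$ are classified up to strict Miura transformations by the two constants
$(\kappa,\gamma)$ of Theorem \ref{Two}(c).
\end{cor}

\begin{proof}
Exchanging $x$ and $y$ if necessary, assume $m_1\neq0$. For $u=ge+vf$ put $m_1=-v$ and $m_2=gv$.
The functionals $\int am_1$ and $\int am_2$ have the gradients $-ae$ and $au$. For the bracket
$\p_y+\ad_u$ of $\fg$, formula (\ref{Cot}) gives
\begin{align*}
\textstyle\{\int am_1,\int bm_1\}&=\textstyle\int(ab_x-a_xb)\,m_1,\\
\textstyle\{\int am_2,\int bm_2\}&=\textstyle\int(ab_y-a_yb)\,m_2,\\
\textstyle\{\int am_1,\int bm_2\}&=\textstyle\int(ab_x\,m_2-a_yb\,m_1).
\end{align*}
This is the bracket of $\Vect(\bbT^2)$. In the coordinates $(g,v)$ its deformations thus have
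the leading term of $\fg$ and $K_1=0$. For these, the transformations used above to reach type
(c) are strict.
\end{proof}

\section*{Appendix}

\subsection*{Cubic forms as invariants of Poisson brackets}

Let $d\geq2$, let $V=W\oplus W^*$ with its natural form, and let $\Phi$ be a symmetric trilinear
form on $W$. Pull $\Phi$ back to $V$ and put $T=\Delta\cdot\Phi$, where $\Delta$ is taken in the
variable $x_1$. The corresponding bracket takes its values in the functions along $W^*$, which
are central. It is therefore a metric algebra, namely a twisted cotangent algebra of an abelian
one, and $\p_y+\ad_u$ is a dispersive deformation of $\p_y$.

By Theorem \ref{Main}(ii), two such deformations are Miura equivalent if and only if the cubic
forms are linearly equivalent. Indeed, $O(0)$ identifies their pull-backs to $V$, and conversely
$\mathrm{GL}(W)$ acts on $V$ by isometries. Already for the leading term $\p_y$, a list of normal
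forms for all $n$ would thus include a list of all cubic forms.

\end{document}
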